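\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,colonequals}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\epsilon}{\varepsilon}

\title{Quantum MAX-CUT is Harder than its Product State Version}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 68Q17, 81P68, 60E15.\\
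Keywords: Quantum MAX-CUT, hardness of approximation, entanglement, Borell's inequality}

\begin{document}

\begin{abstract}
Under the Unique Games Conjecture, we prove that Quantum MAX-CUT is NP-hard to approximate within a factor of $0.953$. The best product state can be approximated in polynomial time within $\alpha_{\rm BOV}\approx0.9563$. So entanglement strictly lowers the approximation threshold, and the hardness factor $\alpha_{\rm BOV}$ obtained by Hwang-Neeman-Parekh-Thompson-Wright and Heilman is not sharp. This settles a question left open by Heilman. The reduction uses pairs of qubits that stay in the singlet state until the field acting on them passes a threshold.

We also prove the $S^1$-valued Borell inequality for correlations in $[-0.62,0)$. It gives the sharp hardness factor $\alpha_{{\rm BOV},2}\approx0.9349$ for rank-$2$ MAX-CUT, the only rank not covered by earlier work. None of the proofs is computer assisted.
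\end{abstract}

\maketitle

\section{Introduction}

The approximability of MAX-CUT is known exactly, given the Unique Games Conjecture \cite{khot02}. The Goemans-Williamson algorithm \cite{GW} has ratio $0.8785\ldots$, and any larger ratio is NP-hard \cite{KKMO,MOO}. The hardness proof rests on Borell's inequality for Gaussian noise stability \cite{borell}. A proof of the Unique Games Conjecture was announced in 2026 \cite{openai}. We nevertheless keep it as an explicit hypothesis.

The same program has been pursued for Quantum MAX-CUT, the standard test case for approximating local Hamiltonians. So far it has produced hard instances whose best states are essentially unentangled. This leaves open whether entanglement makes the problem any harder to approximate. We show that it does.

\subsection{Quantum MAX-CUT}

Quantum MAX-CUT \cite{GP} places a qubit at each vertex of a weighted graph. It asks for the largest eigenvalue of the weighted sum of the singlet projections on the edges. The product state version maximizes the same energy over tensor products of one-qubit states.

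The product state version is completely understood. The algorithm of Bri\"et, de Oliveira Filho and Vallentin \cite{BOV} has ratio
\[
\alpha_{\rm BOV}=0.9563372685\ldots
\]
Hwang, Neeman, Parekh, Thompson and Wright \cite{HNPTW} reduced its optimality to a conjectured sphere-valued Borell inequality. Heilman \cite{heilman} then proved the required case of that inequality.

For Quantum MAX-CUT itself there is a wide gap. Efficient algorithms reach $0.611$ \cite{ALMPS} and $0.614$ \cite{BBKL}. A hybrid algorithm reaches $0.651$, provided that the ground state of a Rydberg Hamiltonian can be prepared \cite{CSH}. In the other direction, Piddock \cite{piddock} proved NP-hardness for an unspecified constant below one. The best explicit hardness factor has been $\alpha_{\rm BOV}+\epsilon$ \cite{HNPTW}, \cite[Corollary 1.9]{heilman}. It is inherited from the product state version, using that product states are nearly optimal on graphs of large degree \cite{BH}.

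A reduction of that type cannot pass $\alpha_{\rm BOV}$ unless P$=$NP, because the algorithm of \cite{BOV} applies to its instances. Heilman \cite[Section 1.2]{heilman} left open whether $\alpha_{\rm BOV}$ is the true threshold. Our main result says it is not.

\begin{theorem}[\textbf{Hardness Below the Product State Threshold}]\label{thm:main}
Assume the Unique Games Conjecture. Then it is NP-hard to approximate Quantum MAX-CUT on weighted graphs within a multiplicative factor of $0.953$.

More precisely, it is NP-hard to distinguish between the following cases for the Hamiltonian $H$ in \eqref{eq:H}.
\begin{itemize}
\item Some tensor product of singlets and computational basis states has energy at least $3.5089$.
\item Every state has energy at most $3.3436$.
\end{itemize}
\end{theorem}

The states in the first case are products of one-qubit and two-qubit states, which is the class used by the algorithms of \cite{ALMPS,BBKL}. So optimizing over this class is also hard within $0.953$, although optimizing over products of one-qubit states is possible within $0.956$.

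Theorem \ref{thm:main} does not determine the threshold of Quantum MAX-CUT, and we do not expect $0.953$ to be optimal.

\subsection{Rank-2 MAX-CUT}

Rank-$k$ MAX-CUT maximizes $\sum w_{ij}(1-\ip{\xi_i}{\xi_j})$ over unit vectors $\xi_i\in\R^k$. The algorithm of \cite{BOV} has the ratio $\alpha_{{\rm BOV},k}$ defined in \eqref{eq:alpha}. Under the Unique Games Conjecture this ratio is optimal for $k=1$ \cite{KKMO,MOO} and for $k\geq3$ \cite{heilman}. We supply the missing case.

\begin{theorem}[$S^1$-Valued Borell Inequality, Informal]\label{thm:informal}
Let $n\geq2$ and $-0.62\leq\rho<0$. Among all $f\colon\R^n\to S^1$, the map $x\mapsto(x_1,x_2)/\sqrt{x_1^2+x_2^2}$ has the least noise stability at correlation $\rho$.
\end{theorem}

\begin{theorem}[\textbf{Sharp Hardness for Rank-2 MAX-CUT}]\label{thm:rank2}
Assume the Unique Games Conjecture. For every $\epsilon>0$, approximating rank-$2$ MAX-CUT within $\alpha_{{\rm BOV},2}+\epsilon$ is NP-hard, where $\alpha_{{\rm BOV},2}\approx0.9349$.
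\end{theorem}

The formal version of Theorem \ref{thm:informal} is Theorem \ref{thm:borell}. It also covers $k\geq3$ and $-3/5\leq\rho<0$. Those cases are due to Heilman \cite{heilman}, apart from the short interval $[-3/5,-0.5843)$ when $k=3$. We include them because Theorem \ref{thm:main} uses $k=3$ and $\rho=-9/25$, and because our proof needs neither dimension reduction nor a numerical certificate.

\subsection{Discussion of the Proofs}

Theorem \ref{thm:main} is proved as follows.
\begin{itemize}
\item A \emph{dimer} is a pair of qubits joined by a heavy edge and having the same outside neighbors. Suppose the neighbors have average Bloch vector $h$. The dimer earns $1+\tau$ in the singlet state, where $\tau$ is set by the heavy edge, and it earns $1+\norm h$ by pointing against $h$. Its value is $1+\max(\tau,\norm h)$. (See Lemma \ref{lem:quantum}.)
\item We run two tests on the same long code. The first is the usual MAX-CUT test, where a dictator produces a field of constant length $\eta$. The second uses dimers, and there a dictator produces a field of length $1$ with probability $\eta^2$ and of length $0$ otherwise. The first test rewards a constant length, and the second rewards a fluctuating one.
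\item The inputs to the two tests have equal second moments. By the invariance principle, a function without influential coordinates gives both tests nearly the same distribution of fields. (See Proposition \ref{prop:reduction}.)
\item For a common distribution, the combined reward is at most an affine function of $\E\norm h^2$. This is a noise stability, so the Borell inequality bounds it. (See Proposition \ref{prop:gauss}.)
\end{itemize}

The long code reduction follows \cite{KKMO,HNPTW}, and the use of matching second moments is familiar from \cite{ragh}. Heavy edges appear as perturbative mediators in \cite{PM}. Dimers with conserved total spin, and their jump in a magnetic field, are standard in frustrated magnetism \cite{HMT}. The quadratic majorant in the last step is the one behind Scarf's bound \cite{scarf}. The new step is to use the dimer's threshold as a dictatorship test.

Theorem \ref{thm:informal} is proved as follows.
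\begin{itemize}
\item We may assume that $f$ is odd and that its linear part depends on the first $k$ variables. We average $f$ over spheres in those variables only. Spherical averaging was introduced for this problem in \cite{HNPTW}, and the weight in Lemma \ref{lem:weight} is from \cite{heilman}.
\item The spherical mean is the difficult term in \cite{heilman}. Here it is odd in the remaining variables and has no linear part. So its Hermite degree is at least three, and a direct estimate suffices. (See Lemma \ref{lem:radial}.)
\end{itemize}

\subsection{Possible Future Work}
\begin{itemize}
\item The threshold of Quantum MAX-CUT remains unknown. Proposition \ref{prop:gauss} uses only two moments of the field, so a finer analysis of the same instances should lower $0.953$ slightly. A large improvement probably needs a different gadget.
\item Our reduction uses edges of very different weights. We do not know whether Theorem \ref{thm:main} holds for unweighted simple graphs.
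\end{itemize}

\section{Part I. Quantum MAX-CUT Preliminaries}

For a qubit $i$, let $\sigma_i=(X_i,Y_i,Z_i)$ be its Pauli matrices. A graph with weights $w_{ij}\geq0$ defines
\begin{equation}\label{eq:H}
H\colonequals\sum_{\{i,j\}}w_{ij}(I-\sigma_i\cdot\sigma_j),\qquad \OPT(H)\colonequals\lambda_{\max}(H).
\end{equation}
The operator $I-\sigma_i\cdot\sigma_j$ is four times the projection onto the singlet $(|01\rangle-|10\rangle)/\sqrt2$.

Let $\B^k$ be the closed unit ball of $\R^k$. Expectations and $L_p$ norms of functions on $\R^n$ refer to the standard Gaussian measure, and $G$ is a standard Gaussian vector. For $-1<\rho<1$ and square integrable $f\colon\R^n\to\R^k$, put
\[
T_\rho f(x)\colonequals\E f(\rho x+\sqrt{1-\rho^2}\,G),\qquad \Stab_\rho(f)\colonequals\E\ip{f}{T_\rho f}.
\]
The operator $T_\rho$ multiplies the Hermite component of degree $d$ by $\rho^d$. So $\Stab_\eta(f)$ is nonnegative and nondecreasing in $\eta\in(0,1)$. If $f_{\rm e}$ and $f_{\rm o}$ are the even and odd parts of $f$, then
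\begin{equation}\label{eq:parity}
\Stab_{\pm\eta}(f)=\Stab_\eta(f_{\rm e})\pm\Stab_\eta(f_{\rm o}).
\end{equation}
The noise stability of $x\mapsto x/\norm x$ on $\R^k$ is \cite{BOV,HNPTW}
\begin{equation}\label{eq:F}
F^*(k,\rho)\colonequals\frac2k\left(\frac{\Gamma((k+1)/2)}{\Gamma(k/2)}\right)^2\rho\cdot{}_2F_1\!\left(\frac12,\frac12;\frac k2+1;\rho^2\right).
\end{equation}
The ratio of the algorithm of \cite{BOV} is
\begin{equation}\label{eq:alpha}
\alpha_{{\rm BOV},k}\colonequals\inf_{0<\eta<1}\frac{1+F^*(k,\eta)}{1+\eta},\qquad \alpha_{\rm BOV}=\alpha_{{\rm BOV},3}.
\end{equation}

\begin{theorem}[\textbf{Vector-valued Borell inequality}]\label{thm:borell}
Let either $k=2$ and $0<\eta\leq0.62$, or $k\geq3$ and $0<\eta\leq3/5$. For every $n$ and every odd measurable $f\colon\R^n\to\B^k$,
\[
\Stab_\eta(f)\leq F^*(k,\eta).
\]
Consequently, by \eqref{eq:parity}, $\Stab_{-\eta}(f)\geq-F^*(k,\eta)$ for every measurable $f\colon\R^n\to\B^k$.
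\end{theorem}

Theorem \ref{thm:borell} is proved in Sections \ref{sec:radial} and \ref{sec:borell}, independently of the reduction.

\section{The dimer gadget}

Fix $k\geq2$, $a>0$, $u\geq0$ and $\tau\in[0,1]$. A \emph{dimer instance} consists of
\begin{itemize}
\item a finite set $A$, with weights $\mu_{\alpha\alpha'}\geq0$ of total at most $a$ on the pairs of distinct elements of $A$;
\item a finite set $D$, with weights $u_j\geq0$ of total $u$, and a probability distribution $\pi_j$ on $A$ for each $j\in D$.
\end{itemize}
The value of an assignment $\xi\colon A\to\R^k$ is
\begin{equation}\label{eq:val}
\val(\xi)\colonequals\sum_{\{\alpha,\alpha'\}}\mu_{\alpha\alpha'}\big(1-\ip{\xi_\alpha}{\xi_{\alpha'}}\big)
+\sum_{j\in D}u_j\Big(1+\max\big(\tau,\norm{\E_{\alpha\sim\pi_j}\xi_\alpha}\big)\Big).
\end{equation}
For $k=3$ this classical problem embeds into Quantum MAX-CUT.

\begin{lemma}[Quantum realization]\label{lem:quantum}
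Let $k=3$. From a dimer instance and an integer $N\geq1$ one can construct, in time polynomial in $N$ and the size of the instance, a Hamiltonian $H$ of the form \eqref{eq:H} with the following properties.
\begin{itemize}
\item[(i)] For every $\xi\colon A\to\{\pm e_3\}$, some tensor product of singlets and computational basis states has energy $\val(\xi)$.
\item[(ii)] $\OPT(H)\leq\max_{\xi\colon A\to\B^3}\val(\xi)+8(a+u)/N$.
\end{itemize}
\end{lemma}

\begin{proof}
Use $N$ qubits $(\alpha,1),\ldots,(\alpha,N)$ for each $\alpha\in A$, and two qubits $j',j''$ for each $j\in D$. There are three kinds of edges.
\begin{itemize}
\item For $\alpha\neq\alpha'$, join each $(\alpha,i)$ to each $(\alpha',i')$ with weight $\mu_{\alpha\alpha'}/N^2$.
\item Join each of $j',j''$ to each $(\alpha,i)$ with weight $u_j\pi_j(\alpha)/(2N)$.
\item Join $j'$ to $j''$ with weight $u_j\tau/4$.
\end{itemize}
Put $M_\alpha\colonequals N^{-1}\sum_i\sigma_{(\alpha,i)}$ and $S_j\colonequals(\sigma_{j'}+\sigma_{j''})/2$. Let $P_j$ be the singlet projection on $j',j''$. Then
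\begin{equation}\label{eq:Hdimer}
H=\sum_{\{\alpha,\alpha'\}}\mu_{\alpha\alpha'}(I-M_\alpha\cdot M_{\alpha'})
+\sum_{j\in D}u_j\big(I+\tau P_j-S_j\cdot\E_{\alpha\sim\pi_j}M_\alpha\big).
\end{equation}
For $\xi\colon A\to\R^3$, let $H(\xi)$ be the operator on the dimer qubits obtained by replacing each $M_\alpha$ with $\xi_\alpha$.

The operator $S_j$ vanishes on the singlet and is the spin one operator on its orthogonal complement. So for $h\in\R^3$, the eigenvalues of $\tau P_j-S_j\cdot h$ are $\tau$, $\norm h$, $0$ and $-\norm h$. Different dimers occupy different qubits. Therefore
\begin{equation}\label{eq:top}
\lambda_{\max}(H(\xi))=\val(\xi).
\end{equation}

For (i), put all qubits $(\alpha,i)$ in the basis state with Bloch vector $\xi_\alpha$. The energy of the remaining qubits is then given by $H(\xi)$. Every field $h$ is a multiple of $e_3$, so each dimer has a top eigenvector among the singlet, $|00\rangle$ and $|11\rangle$.

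For (ii), we use the spin coherent states of \cite{lieb}. In the irreducible representation of spin $q$, with spin operator $J$, there are unit vectors $|\theta\rangle$, $\theta\in S^2$, such that
\[
(2q+1)\int_{S^2}|\theta\rangle\langle\theta|\dd\theta=I,\qquad
(2q+1)\int_{S^2}(q+1)\,\theta\,|\theta\rangle\langle\theta|\dd\theta=J.
\]
Here $\dd\theta$ is the uniform probability measure. The space $(\C^2)^{\otimes N}$ of the block $\alpha$ is an orthogonal sum of such representations, with $q\leq N/2$ and $J=NM_\alpha/2$. Put $\lambda\colonequals1+2/N$. We obtain a positive operator valued measure $\mathsf E_\alpha$ on $\lambda\B^3$ with
\[
\int\dd\mathsf E_\alpha(\xi_\alpha)=I,\qquad\int\xi_\alpha\dd\mathsf E_\alpha(\xi_\alpha)=M_\alpha.
\]
The expression \eqref{eq:Hdimer} is affine in each $M_\alpha$ separately. Hence
\[
H=\int\Big(\bigotimes_{\alpha\in A}\dd\mathsf E_\alpha(\xi_\alpha)\Big)\otimes H(\xi),
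\]
and \eqref{eq:top} gives $\OPT(H)\leq\max_{\xi\colon A\to\lambda\B^3}\val(\xi)$. For such $\xi$, a termwise comparison in \eqref{eq:val} gives $\val(\xi)\leq\val(\xi/\lambda)+(\lambda^2-1)(a+u)$. Finally, $\lambda^2-1\leq8/N$.
\end{proof}

\section{The Unique Games reduction}

In addition to $k,a,u,\tau$, fix $0<\eta\leq0.62$. Assume that $a,u,\tau,\eta$ are rational. For measurable $f\colon\R^n\to\B^k$, define
\begin{equation}\label{eq:V}
V(f)\colonequals a\big(1-\Stab_{-\eta}(f)\big)+u\big(1+\E\max(\tau,\norm{T_\eta f})\big).
\end{equation}
Put
\begin{equation}\label{eq:cs}
c\colonequals a(1+\eta)+u\big(1+\eta^2+(1-\eta^2)\tau\big),\qquad
s\colonequals\sup_{n}\ \sup_{f\colon\R^n\to\B^k}V(f).
\end{equation}

\begin{proposition}[Hardness of dimer instances]\label{prop:reduction}
Assume the Unique Games Conjecture, and let $\epsilon>0$. It is NP-hard to distinguish dimer instances where some $\xi\colon A\to\{\pm e_k\}$ has $\val(\xi)\geq c-\epsilon$ from those where every $\xi\colon A\to\B^k$ has $\val(\xi)\leq s+2\epsilon$.
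\end{proposition}

\subsection{The dictatorship test}

Identify $g\colon\{-1,1\}^R\to\B^k$ with its multilinear extension $g(x)=\sum_S\widehat g(S)\prod_{i\in S}x_i$. The extension maps $[-1,1]^R$ into $\B^k$. Put
\[
\Stab_\rho(g)\colonequals\sum_S\rho^{|S|}\norm{\widehat g(S)}^2,\qquad
\Inf_i^{\leq d}(g)\colonequals\sum_{S\ni i,\ |S|\leq d}\norm{\widehat g(S)}^2.
\]
Let $z\in\{-1,0,1\}^R$ have independent coordinates, each equal to $1$ with probability $\eta^2/2$, to $-1$ with probability $\eta^2/2$, and to $0$ otherwise. The discrete counterpart of \eqref{eq:V} is
\[
\mathcal V(g)\colonequals a\big(1-\Stab_{-\eta}(g)\big)+u\big(1+\E_z\max(\tau,\norm{g(z)})\big).
\]
A dictator $g(x)=x_ie_k$ has $\mathcal V(g)=c$.

\begin{theorem}[Invariance principle, {\cite{MOO}, \cite[Section 3]{IM}}]\label{thm:invariance}
Let $\zeta$ be a finitely supported real random variable with mean zero and variance one. For all $k,d\geq1$ and $\gamma>0$ there is $\delta>0$ with the following property. Let $Q\colon\R^R\to\R^k$ be multilinear of degree at most $d$, with $\sum_S\norm{\widehat Q(S)}^2\leq1$ and $\max_i\Inf_i^{\leq d}(Q)\leq\delta$. Then for independent copies $\zeta_i$ of $\zeta$ and every $1$-Lipschitz $\Psi\colon\R^k\to\R$,
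\[
\big|\E\Psi(Q(\zeta_1,\ldots,\zeta_R))-\E\Psi(Q(G))\big|\leq\gamma.
\]
\end{theorem}

\begin{lemma}[Soundness of the test]\label{lem:test}
For every $\epsilon>0$ there are $d\geq1$ and $\delta>0$, independent of $R$, such that every $g\colon\{-1,1\}^R\to\B^k$ with $\max_i\Inf_i^{\leq d}(g)\leq\delta$ satisfies $\mathcal V(g)\leq s+\epsilon$.
\end{lemma}

\begin{proof}
Let $0<\gamma<1/3$, and choose $d$ with $(1-\gamma)^d\leq\gamma$. Choose $\delta$ so that Theorem \ref{thm:invariance} holds both for a uniform sign and for $\zeta=z_1/\eta$. Define
\[
Q(x)\colonequals\sum_{|S|\leq d}(1-\gamma)^{|S|}\widehat g(S)\prod_{i\in S}x_i.
\]
We have $j\eta^j\leq1$ for all $j\geq0$, and $\eta^d\leq\gamma$. So $\eta^{|S|}\norm{\widehat g(S)-\widehat Q(S)}\leq\gamma\norm{\widehat g(S)}$ for every $S$. It follows that
\begin{equation}\label{eq:t1}
|\Stab_{-\eta}(g)-\Stab_{-\eta}(Q)|\leq2\gamma,\qquad \E_z\norm{g(z)-Q(z)}\leq\gamma.
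\end{equation}
Since $Q(z)=(T_\eta Q)(z/\eta)$, Theorem \ref{thm:invariance} applied to $T_\eta Q$ gives
\begin{equation}\label{eq:t2}
\big|\E_z\max(\tau,\norm{Q(z)})-\E\max(\tau,\norm{T_\eta Q(G)})\big|\leq\gamma.
\end{equation}

For $x\in\R^R$, let $f(x)$ be the point of $\B^k$ nearest to $Q(x)$. On the discrete cube, $Q$ is within $\gamma$ in $L_2$ of the $\B^k$-valued function $x\mapsto g((1-\gamma)x)$. So Theorem \ref{thm:invariance} with $\Psi=\operatorname{dist}(\cdot,\B^k)$ gives $\norm{Q-f}_1\leq2\gamma$ in Gaussian space. Also $\norm{Q-f}_2\leq\norm Q_2\leq1$. Apply Gaussian hypercontractivity \cite{nelson} to the scalar function $\norm{Q-f}$, using $\eta^2\leq1/2$, and then H\"older's inequality. This gives
\begin{equation}\label{eq:t3}
\norm{T_{\pm\eta}(Q-f)}_2\leq\norm{Q-f}_{3/2}\leq\norm{Q-f}_1^{1/3}\norm{Q-f}_2^{2/3}\leq(2\gamma)^{1/3}.
\end{equation}
Note that $\Stab_{-\eta}(Q)-\Stab_{-\eta}(f)=\E\ip{Q+f}{T_{-\eta}(Q-f)}$. Combining \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3},
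\[
\mathcal V(g)\leq V(f)+2(a+u)\big(\gamma+(2\gamma)^{1/3}\big).
\]
Since $V(f)\leq s$, a small enough $\gamma$ completes the proof.
\end{proof}

\subsection{Composition}

We use the following standard form of the Unique Games Conjecture \cite{khot02,KKMO}. An instance is a bipartite graph on $U\cup W$, regular on $U$, with a permutation $\phi_{vw}$ of $\{1,\ldots,R\}$ for each edge $(v,w)$. A labeling $L$ satisfies the edge if $L(w)=\phi_{vw}(L(v))$. For every $\delta_0>0$ there is an $R$ for which it is NP-hard to distinguish instances where some labeling satisfies a $1-\delta_0$ fraction of the edges from those where no labeling satisfies more than a $\delta_0$ fraction.

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Put $A\colonequals W\times\{-1,1\}^R$ and $D\colonequals U\times\{-1,0,1\}^R$. For an edge $(v,w)$ and $x\in\{-1,1\}^R$, define $x^{vw}$ by $(x^{vw})_{\phi_{vw}(i)}=x_i$.

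To define $\mu$, choose $v\in U$ uniformly, two independent uniform neighbors $w,w'$ of $v$, and $(-\eta)$-correlated uniform strings $x,y\in\{-1,1\}^R$. The weight of a pair of distinct elements of $A$ is $a$ times the probability that it equals $\{(w,x^{vw}),(w',y^{vw'})\}$. Outcomes where the two elements coincide are discarded.

The weight of $(v,z)\in D$ is $u$ times its probability, where $v$ is uniform and $z$ has the law above. To sample from $\pi_{(v,z)}$, replace the zeros of $z$ by independent uniform signs to get $x$, choose a uniform neighbor $w$ of $v$, and output $(w,x^{vw})$. For fixed $R$ the construction takes polynomial time.

Given $\xi\colon A\to\B^k$, put $g_v(x)\colonequals\E_w\,\xi(w,x^{vw})$, where $w$ is a uniform neighbor of $v$. The mean of $\xi$ under $\pi_{(v,z)}$ is $g_v(z)$. A discarded outcome would contribute $1-\norm{\xi_\alpha}^2\geq0$. Therefore
\begin{equation}\label{eq:compose}
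\val(\xi)\leq\E_v\mathcal V(g_v),\quad\text{with equality if every $\xi_\alpha$ is a unit vector.}
\end{equation}

\emph{Completeness.} Suppose $L$ satisfies a $1-\delta_0$ fraction of the edges. Put $\xi(w,x)\colonequals x_{L(w)}e_k$, and let $\delta_v$ be the fraction of edges at $v$ that are not satisfied. Then $\norm{g_v(x)-x_{L(v)}e_k}\leq2\delta_v$ on $[-1,1]^R$. So $\mathcal V(g_v)\geq c-(4a+2u)\delta_v$, and \eqref{eq:compose} gives $\val(\xi)\geq c-(4a+2u)\delta_0$.

\emph{Soundness.} Suppose $\val(\xi)>s+2\epsilon$, and take $d,\delta$ from Lemma \ref{lem:test}. We always have $\mathcal V\leq2(a+u)$. So at least an $\epsilon/(2a+2u)$ fraction of the vertices $v$ satisfy $\mathcal V(g_v)>s+\epsilon$. Each of them has a coordinate $L(v)$ with $\Inf^{\leq d}_{L(v)}(g_v)>\delta$. By convexity,
\[
\E_w\Inf^{\leq d}_{\phi_{vw}(L(v))}(\xi(w,\cdot))>\delta.
\]
Influences are at most one. So for at least a $\delta/2$ fraction of the neighbors $w$, the label $\phi_{vw}(L(v))$ lies in the set $\{i\colon\Inf_i^{\leq d}(\xi(w,\cdot))\geq\delta/2\}$. This set has at most $2d/\delta$ elements. Choose $L(w)$ uniformly from it when it is nonempty, and choose all remaining labels arbitrarily. The expected fraction of satisfied edges is at least
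\[
\frac{\epsilon}{2(a+u)}\cdot\frac\delta2\cdot\frac{\delta}{2d}.
\]
This number does not depend on $R$. Take $\delta_0$ smaller than it and smaller than $\epsilon/(4a+2u)$.
\end{proof}

\section{Quantum MAX-CUT hardness}

We now set
\begin{equation}\label{eq:params}
k=3,\qquad\eta=\frac35,\qquad\tau=\frac{29}{50},\qquad a=\frac{10}9,\qquad u=1.
\end{equation}

\begin{proposition}[Gaussian bound]\label{prop:gauss}
With the parameters \eqref{eq:params}, every measurable $f\colon\R^n\to\B^3$ satisfies
\[
V(f)\leq\frac{437}{150}+\frac{25}{18}F^*\!\Big(3,\frac9{25}\Big)<3.34352.
\]
\end{proposition}

\begin{proof}
Put $p\colonequals\eta^2=9/25$ and $h\colonequals T_\eta f$. For every real $r$,
\[
\frac{25}{18}\Big(r-\frac25\Big)^2-(r-\tau)=\frac{25}{18}\Big(r-\frac{19}{25}\Big)^2\geq0.
\]
Consequently
\begin{equation}\label{eq:majorant}
\max(\tau,r)\leq\tau+\frac{25}{18}\Big(r-\frac25\Big)^2=\tau+\frac29-\frac{10}9r+\frac{25}{18}r^2.
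\end{equation}
We apply this with $r=\norm h$. Since $\norm{f_{\rm o}}\leq1$ pointwise, the two moments of $\norm h$ satisfy
\[
\E\norm h\geq\E\ip{f_{\rm o}}{h}=\Stab_\eta(f_{\rm o}),\qquad
\E\norm h^2=\Stab_p(f_{\rm o})+\Stab_p(f_{\rm e}).
\]
By \eqref{eq:parity}, the first term of $V(f)$ is $\frac{10}9\big(1+\Stab_\eta(f_{\rm o})-\Stab_\eta(f_{\rm e})\big)$. The two occurrences of $\Stab_\eta(f_{\rm o})$ cancel, and the constants add up to $\frac{10}9+1+\tau+\frac29=\frac{437}{150}$. Using $\Stab_\eta(f_{\rm e})\geq\Stab_p(f_{\rm e})$, we get
\begin{equation}\label{eq:almost}
\begin{aligned}
V(f)&\leq\frac{437}{150}+\frac{25}{18}\big(\Stab_p(f_{\rm o})+\Stab_p(f_{\rm e})\big)-\frac{10}9\Stab_\eta(f_{\rm e})\\
&\leq\frac{437}{150}+\frac{25}{18}\Big(\Stab_p(f_{\rm o})+\frac15\Stab_p(f_{\rm e})\Big).
\end{aligned}
\end{equation}

To absorb the even part, add one variable and define
\[
\widetilde f(x,t)\colonequals f_{\rm o}(x)+\sgn(t)f_{\rm e}(x),\qquad x\in\R^n,\ t\in\R.
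\]
This function is odd. It equals $f(x)$ for $t>0$ and $-f(-x)$ for $t<0$, so it takes values in $\B^3$. We have $\Stab_p(\sgn)=\frac2\pi\arcsin p>2p/\pi>1/5$. Theorem \ref{thm:borell} then gives
\[
\Stab_p(f_{\rm o})+\frac15\Stab_p(f_{\rm e})
\leq\Stab_p(f_{\rm o})+\Stab_p(\sgn)\Stab_p(f_{\rm e})
=\Stab_p(\widetilde f)\leq F^*(3,p).
\]
With \eqref{eq:almost}, this is the first inequality of the proposition.

For $k=3$, the coefficients $1,\frac1{10},\frac9{280},\ldots$ of the hypergeometric series in \eqref{eq:F} decrease. So
\[
F^*(3,p)\leq\frac{8p}{3\pi}\Big(1+\frac{p^2}{10}+\frac9{280}\cdot\frac{p^4}{1-p^2}\Big)<0.305578\cdot1.013581<0.30973,
\]
which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With the parameters \eqref{eq:params}, the definition \eqref{eq:cs} and Proposition \ref{prop:gauss} give
\[
c=\frac{16}9+1+\frac9{25}+\frac{16}{25}\cdot\frac{29}{50}>3.50897,\qquad s\leq3.34352.
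\]
Apply Proposition \ref{prop:reduction} with $\epsilon=10^{-5}$, followed by Lemma \ref{lem:quantum} with $N=10^6$. In the first case, a product of singlets and basis states has energy at least $c-\epsilon>3.5089$. In the second case, $\OPT(H)\leq s+2\epsilon+17/N<3.3436$. Finally, $3.3436/3.5089<0.953$.
\end{proof}

\section{Part II. Radial Preliminaries}\label{sec:radial}

Let $k\geq2$ and $0<\eta<1$. Let $X,X'\in\R^k$ be $\eta$-correlated standard Gaussian vectors, and put
\[
\mathcal Y(r)\colonequals\E\Big[\Big\langle\frac X{\norm X},\frac{X'}{\norm{X'}}\Big\rangle\ \Big|\ \norm X=r\Big],\qquad r>0.
\]
We regard a function of $r$ as a radial function on $\R^k$, so that $\E\mathcal Y=F^*(k,\eta)$. Define
\[
m_k\colonequals\E\norm X=\frac{\sqrt2\,\Gamma((k+1)/2)}{\Gamma(k/2)},\qquad
\beta\colonequals\frac{k\sqrt{1-\eta^2}}{m_k\eta},\qquad
\omega(r)\colonequals\sqrt{1+\frac{\beta^2}{r^2}}.
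\]
The next lemma is \cite[Lemmas 3.2 and 3.3]{heilman}, where it is stated for $k\geq3$. We recall that argument to show that it covers $k=2$.

\begin{lemma}[Weight bound]\label{lem:weight}
For all $r>0$, $\mathcal Y(r)\geq1/\omega(r)$.
\end{lemma}

\begin{proof}
Put $b\colonequals\eta r/\sqrt{1-\eta^2}$. Then $\mathcal Y(r)$ is the derivative in $b$ of the noncentral chi mean $\E\norm{be_1+G}=m_k\cdot{}_1F_1(-\frac12;\frac k2;-\frac{b^2}2)$. By Kummer's integral formula,
\[
\mathcal Y(r)=\frac{m_kb}k\cdot{}_1F_1\Big(\frac12;\frac k2+1;-\frac{b^2}2\Big)=\frac{m_kb}k\,\E e^{-b^2Z/2},
\]
where $Z$ has the $\operatorname{Beta}(\frac12,\frac{k+1}2)$ law. Let $Z'$ have the gamma law with shape $1/2$ and scale $\vartheta\colonequals2m_k^2/k^2$. The density of $Z$ divided by that of $Z'$ is $(1-t)_+^{(k-1)/2}e^{t/\vartheta}$. This ratio is log-concave and equals one at $t=0$. So the set where it is at least one is an interval starting at zero, and $Z'$ stochastically dominates $Z$. Hence
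\[
\E e^{-b^2Z/2}\geq\E e^{-b^2Z'/2}=(1+m_k^2b^2/k^2)^{-1/2}.
\]
Since $m_kb/k=r/\beta$, the lemma follows.
\end{proof}

Let $\ell_j(r)$ be the Laguerre polynomial $L_j^{(k/2-1)}(r^2/2)$, normalized so that $\E\ell_j^2=1$. These functions are an orthonormal basis of the radial functions, $\ell_0=1$, and $T_\eta\ell_j=\eta^{2j}\ell_j$. We use the standard formulas \cite[Chapter 18]{DLMF}
\begin{equation}\label{eq:laguerre}
L_j^{(\nu)}=\sum_{i=0}^j\frac{(\nu-\nu')_{j-i}}{(j-i)!}L_i^{(\nu')},\qquad
\int_0^\infty L_i^{(\nu')}L_{i'}^{(\nu')}\,t^{\nu'}e^{-t}\dd t=\frac{\Gamma(i+\nu'+1)}{i!}\,\mathbf 1_{i=i'},
\end{equation}
valid for $\nu'>-1$. For $k\geq3$, take $\nu=k/2-1$ and $\nu'=\nu-1$. Since $\sum_{i\leq j}\Gamma(i+\nu)/i!=\Gamma(j+\nu+1)/(\nu\,j!)$, we get
\begin{equation}\label{eq:mom3}
\E[\ell_j^2/r^2]=\frac1{k-2},\qquad j\geq0.
\end{equation}
For $k=2$, take $\nu=0$ and $\nu'=-1/2$, and put $c_i\colonequals(1/2)_i/i!$. Then $\sum_ic_iq^i=(1-q)^{-1/2}$, so $\sum_{i\leq j}c_{j-i}c_i=1$. Also $c_0=1$, and $c_i\leq1/2$ for $i\geq1$. With $m_2=\sqrt{\pi/2}$, this gives
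\begin{equation}\label{eq:mom2}
\E[\ell_j^2/r]=m_2\sum_{i=0}^jc_{j-i}^2c_i\leq m_2\frac{1+c_j}2,\qquad \E[\ell_j^2r^2]=4j+2.
\end{equation}
The last identity comes from the three-term recurrence.

\begin{lemma}[Radial estimate]\label{lem:radial}
Let $k,\eta$ be as in Theorem \ref{thm:borell}. Let $\psi$ be a square integrable, vector-valued radial function on $\R^k$. Then
\begin{itemize}
\item[(i)] $\eta\Stab_\eta(\psi)\leq\E[\mathcal Y\norm\psi^2]$ if $\E\psi=0$;
\item[(ii)] $\eta^3\Stab_\eta(\psi)\leq\E[\mathcal Y\norm\psi^2]$ in general.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q\colonequals\eta^2$. By Cauchy-Schwarz and Lemma \ref{lem:weight},
\begin{equation}\label{eq:CS}
\Stab_\eta(\psi)=\sum_{j\geq0}q^j\norm{\E[\psi\ell_j]}^2,\qquad
\norm{\E[\psi\ell_j]}^2\leq\E[\omega\ell_j^2]\,\E[\mathcal Y\norm\psi^2].
\end{equation}
In case (i) the term $j=0$ vanishes.

Suppose $k\geq3$. Jensen's inequality and \eqref{eq:mom3} give $\E[\omega\ell_j^2]\leq\sqrt{1+\beta^2/(k-2)}$. We have $k^2/(m_k^2(k-2))\leq9\pi/8$. This is an equality for $k=3$, and for $k\geq4$ it follows from $m_k^2\geq k-1$. So in both (i) and (ii), the left side is at most $\E[\mathcal Y\norm\psi^2]$ times
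\[
\frac{\eta^3}{1-q}\sqrt{1+\frac{9\pi}8\cdot\frac{1-q}q}
=\sqrt{\frac{q^3}{(1-q)^2}+\frac{9\pi}8\cdot\frac{q^2}{1-q}}.
\]
This increases with $q$. At $\eta=3/5$ it equals $\frac{27}{80}\sqrt{1+2\pi}<0.92$.

Now suppose $k=2$. We use $\omega(r)\leq\beta/r+r/(2\beta)$. By \eqref{eq:mom2} and the concavity of the square root,
\begin{align*}
\eta\sum_{j\geq1}q^j\E[\omega\ell_j^2]
&\leq\eta\beta m_2\sum_{j\geq1}q^j\frac{1+c_j}2+\frac\eta{2\beta}\sum_{j\geq1}q^j\sqrt{4j+2}\\
&\leq\Big(\frac q{\sqrt{1-q}}+1-\sqrt{1-q}\Big)+\frac{m_2\,q^2}{4(1-q)^{3/2}}\sqrt{2+\frac4{1-q}}.
\end{align*}
Both terms increase with $q$. At $\eta=0.62$ they are less than $0.706$ and $0.280$. Their sum is below one, so \eqref{eq:CS} proves (i).

For (ii), average the inequality
\[
2\ip{\psi(X)}{\psi(X')}\leq\norm{\psi(X)}^2\frac{\omega(X')}{\omega(X)}+\norm{\psi(X')}^2\frac{\omega(X)}{\omega(X')}.
\]
With Lemma \ref{lem:weight}, this gives $\Stab_\eta(\psi)\leq(\sup T_\eta\omega)\,\E[\mathcal Y\norm\psi^2]$. The function $\omega$ is radially decreasing, and among balls of a given radius the centered one has the largest Gaussian measure. So the supremum is attained at the origin. In the plane $\E\norm G=\E\norm G^{-1}=m_2$. Hence
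\[
\eta^3\,T_\eta\omega(0)\leq\eta^3\Big(\frac{\beta m_2}{\sqrt{1-q}}+\frac{m_2\sqrt{1-q}}{2\beta}\Big)=2\eta^2+\frac\pi8\eta^4<0.83.\qedhere
\]
\end{proof}

\section{The vector-valued Borell inequality}\label{sec:borell}

\begin{proof}[Proof of Theorem \ref{thm:borell}]
Adding unused variables, we may assume $n>k$. The degree one Hermite component of $f$ is a linear map of rank at most $k$. After a rotation we may write points as $(x,y)\in\R^k\times\R^{n-k}$ so that
\begin{equation}\label{eq:nolinear}
\E[y_if]=0,\qquad1\leq i\leq n-k.
\end{equation}
Let $\overline f(x,y)$ be the average of $f(\norm x\theta,y)$ over $\theta\in S^{k-1}$, and put $g\colonequals f-\overline f$. This averaging is an orthogonal projection. It commutes with $T_\eta$ and with multiplication by $\mathcal Y=\mathcal Y(\norm x)$. Therefore
\begin{equation}\label{eq:split}
\begin{gathered}
\Stab_\eta(f)=\Stab_\eta(g)+\Stab_\eta(\overline f),\\
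\E[\mathcal Y\norm g^2]+\E[\mathcal Y\norm{\overline f}^2]=\E[\mathcal Y\norm f^2]\leq F^*(k,\eta).
\end{gathered}
\end{equation}
We compare the two lines term by term.

The term $g$ is treated as in \cite{HNPTW,heilman}. Let $(X,Y)$ and $(X',Y')$ be $\eta$-correlated. Condition on $Y$, $Y'$, $\norm X=r$ and $\norm{X'}=r'$. The directions $\theta,\theta'$ of $X,X'$ then have joint density proportional to $e^{t\ip\theta{\theta'}}$, where $t=\eta rr'/(1-\eta^2)$. On spherical harmonics of degree $l$, the associated Markov operator has the eigenvalue $I_{k/2-1+l}(t)/I_{k/2-1}(t)$, a ratio of modified Bessel functions. These eigenvalues are positive and decrease in $l$ \cite[Section 10.37]{DLMF}. The one with $l=1$ is the conditional mean $\lambda(r,r')$ of $\ip\theta{\theta'}$.

Since $g$ has mean zero on each sphere, the conditional expectation of $\ip{g(X,Y)}{g(X',Y')}$ is at most
\[
\frac{\lambda(r,r')}2\Big(\E_\theta\norm{g(r\theta,Y)}^2+\E_{\theta'}\norm{g(r'\theta',Y')}^2\Big).
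\]
The mean of $\lambda(r,r')$ given $r$ is $\mathcal Y(r)$. Averaging and using symmetry,
\begin{equation}\label{eq:gbound}
\Stab_\eta(g)\leq\E[\mathcal Y\norm g^2].
\end{equation}

The function $\overline f$ is odd in $(x,y)$ and even in $x$, so it is odd in $y$. Expand it in the orthonormal Hermite polynomials $\mathsf h_\kappa$ of $y$, indexed by multi-indices $\kappa$:
\[
\overline f(x,y)=\sum_{|\kappa|\text{ odd}}\psi_\kappa(x)\mathsf h_\kappa(y).
\]
Each $\psi_\kappa$ is radial. If $|\kappa|=1$, then $\E\psi_\kappa=0$ by \eqref{eq:nolinear}, and Lemma \ref{lem:radial}(i) applies. Otherwise $|\kappa|\geq3$, and Lemma \ref{lem:radial}(ii) applies. Hence
\[
\Stab_\eta(\overline f)=\sum_\kappa\eta^{|\kappa|}\Stab_\eta(\psi_\kappa)\leq\sum_\kappa\E[\mathcal Y\norm{\psi_\kappa}^2]=\E[\mathcal Y\norm{\overline f}^2].
\]
Together with \eqref{eq:split} and \eqref{eq:gbound}, this proves the theorem.
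\end{proof}

\section{Rank-2 MAX-CUT hardness}

\begin{proof}[Proof of Theorem \ref{thm:rank2}]
Apply Proposition \ref{prop:reduction} with $k=2$, $a=1$, $u=0$ and a rational $\eta\in(0,0.62]$. The resulting instances are instances of rank-$2$ MAX-CUT. We have $c=1+\eta$, and Theorem \ref{thm:borell} gives $s\leq1+\Phi(\eta)$, where $\Phi\colonequals F^*(2,\cdot)$. So approximation within any factor greater than $(1+\Phi(\eta))/(1+\eta)$ is NP-hard.

It remains to check that restricting to $\eta\leq0.62$ does not change the infimum in \eqref{eq:alpha}. We argue as in \cite[Section 6]{heilman}. The derivative of $(1+\Phi(\eta))/(1+\eta)$ has the sign of $(1+\eta)\Phi'(\eta)-\Phi(\eta)-1$. By \eqref{eq:F},
\[
(1+\eta)\Phi'(\eta)-\Phi(\eta)=\frac\pi4\sum_{j\geq0}\frac{c_j^2}{j+1}\,\eta^{2j}(2j+1+2j\eta),
\]
with $c_j$ as in \eqref{eq:mom2}. Every term is positive and nondecreasing in $\eta$. At $\eta=0.62$, the first five terms of the sum exceed
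\[
1+0.2037+0.0518+0.0148+0.0045=1.2748>\frac4\pi.
\]
So the ratio increases on $[0.62,1)$. By continuity, its infimum over rational $\eta\in(0,0.62]$ is $\alpha_{{\rm BOV},2}$.
\end{proof}

\end{document}
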